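\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\core}{core}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries Linial for Lists with $O(\beta^2)$ Colors:\\ $\Theta(\log^*\beta)$ Rounds Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maus and Tonoyan showed that an $m$-colored directed graph of maximum outdegree $\beta$ can be list colored in two rounds from lists of size $O(\beta^2(\log\beta+\log\log m+\log\log|\CC|))$, where $\CC$ is the color space. They asked whether the $\log\beta$ term can be removed in $o(\sqrt{\log\beta})$ rounds. We show that lists of size $18\beta^2$, from any color space, suffice for $\log^*(m+\beta)+O(1)$ rounds. For every $t\ge2$, lists of size $O(\beta^2(\log^{(t-1)}\beta+\log^{(t)}m))$ suffice for $t$ rounds.

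We also prove matching lower bounds for large color spaces, in the usual model of color reduction without identifiers. For $\beta\le m\le2^{\poly(\beta)}$, the optimal list size for two rounds is $\Theta(\beta^2\log\beta)$, and lists of size $O(\beta^2)$ require $\Theta(\log^*\beta)$ rounds. Without lists, $O(\beta^2)$ colors are reached in constant time in this range.
\end{abstract}

\section{Introduction}
The known deterministic $(\Delta+1)$-coloring algorithms with runtime $o(\Delta)+O(\log^*n)$ in the LOCAL model\footnote{The nodes of an $n$-node graph of maximum degree $\Delta$ exchange messages of arbitrary size with their neighbors in synchronous rounds, and local computation is free \cite{Lin92}.} share a subroutine \cite{Bar16,FHK16,BEG18,MT20,FK26b}. Its input is a directed graph of maximum outdegree $\beta$ with a proper $m$-coloring, and a list $L_v\subseteq\CC$ for every node $v$. Its task is to color the graph properly from the lists. The shorter the lists it can handle, the faster the overall algorithm.

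The benchmark is the case of equal lists. Linial's color reduction, which only needs a bound on the outdegree, reaches $O(\beta^2)$ colors, and does so in constant time if $m\le 2^{\poly(\beta)}$ \cite{Lin92,BE10}. For arbitrary lists, Fraigniaud, Heinrich and Kosowski \cite{FHK16} need size $10\beta^2\ln\Delta$ and $O(\log^*(\Delta+m))$ rounds. Maus and Tonoyan proved the following.

\begin{theorem}[Linial for Lists, \cite{MT20}]\label{thm:MT}
Two rounds suffice if all lists have size at least $4e\beta^2(4\log\beta+\log\log|\CC|+\log\log m+8)$.
\end{theorem}

They noted that further rounds shrink the terms with $|\CC|$ and $m$. Removing the term $\log\beta$ within $o(\sqrt{\log\beta})$ rounds is their first open problem.

So far, lists of size $O(\beta^2)$ have required either many rounds or a small color space. The two-sweep algorithm of Fuchs and Kuhn \cite{FK26a} handles size $\beta^2+\beta+1$ in $O(\beta^2+\log^*n)$ rounds. Barenboim's polynomial method \cite{Bar16} takes constant time if $|\CC|=O(\beta^2)$ and $m=\poly(\beta)$. Fuchs and Kuhn \cite{FK26b} recently extended it by hashing, at the price of $O(\log(1+|\CC|/\beta^2))$ repetitions, and obtained $(\Delta+1)$-coloring in $O(\sqrt\Delta+\log^*n)$ rounds. For $|\CC|=\beta^3$ their subroutine already takes $\Theta(\log\beta)$ rounds. Our goal is to determine how many rounds lists of size $O(\beta^2)$ need in general.

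\subsection{Our Contribution}
Let $\log^{(0)}x=x$ and $\log^{(i+1)}x=\max\{1,\log_2\log^{(i)}x\}$. Our first result solves the open problem of \cite{MT20}.

\begin{theorem}[Upper Bounds]\label{thm:upper}
Consider list coloring in a directed graph with maximum outdegree $\beta$ and an input $m$-coloring, over an arbitrary color space.
\begin{enumerate}
\item Lists of size $l=18\beta^2$ suffice for $\log^*(m+\beta)+O(1)$ rounds.
\item For every $t\ge2$, lists of size $l=O(\beta^2(\log^{(t-1)}\beta+\log^{(t)}m))$ suffice for $t$ rounds. The hidden constant does not depend on $t$.
\end{enumerate}
A node sends its list and input color in the first round, and $O(\log l+\log\log m)$ bits in each later round.
\end{theorem}

For $t=2$ this is Theorem~\ref{thm:MT} without the dependence on $\CC$. A third round replaces $\log\beta$ by $\log\log\beta$. The exact analogue of Linial's theorem would be size $O(\beta^2)$ in constant time. Our second result shows that this analogue is false.

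As in \cite{KW06,HKMS16,Mau21,K26}, the lower bounds concern deterministic algorithms that have the input coloring but no identifiers: the output of a node is a function of the isomorphism type of its labeled, oriented radius-$t$ neighborhood. Communication goes in both directions, and the indegree is not restricted.

\begin{theorem}[Lower Bounds]\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $\beta$, all $m\ge\beta$, and every color space that is large enough in terms of $\beta$ and $m$.
\begin{enumerate}
\item Two-round algorithms need lists of size greater than $c\beta^2\log\beta$.
\item For $2\le t\le c\log^*\beta$, $t$-round algorithms need lists of size greater than $\beta^2\log^{(3t)}\beta$.
\end{enumerate}
\end{theorem}

Hence, for $\beta\le m\le2^{\poly(\beta)}$ and unrestricted color spaces, the optimal list size for two rounds is $\Theta(\beta^2\log\beta)$, and lists of size $C\beta^2$ take $\Theta(\log^*\beta)$ rounds for every constant $C\ge18$. For a fixed $t\ge3$ we do not determine the exact number of iterated logarithms. The algorithm has two further consequences.
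\begin{itemize}
\item \textbf{Defective list coloring (Theorem~\ref{thm:defective}).} If a node may share its color with $d$ outneighbors, then Theorem~\ref{thm:upper} holds with $\lceil\beta/(d+1)\rceil$ in place of $\beta$. The defective version in \cite{MT20} has a factor $\log\Delta$ for every $d$.
\item \textbf{The leading constant (Corollary~\ref{cor:eps}).} For fixed $\varepsilon>0$ and large $\beta$, lists of size $(1+\varepsilon)\beta^2$ suffice for $O(\log^*(m+\beta))$ rounds.
\end{itemize}

\subsection{Technical Overview}
As in \cite{FHK16,MT20}, a node descends through a hierarchy of candidates, one level per round, and ends with a sublist. Those papers bound the intersection of \emph{every} two adjacent sublists, which is where the logarithm comes from. We only bound the sum over all outneighbors. The descent is then governed by a potential that averages over the node's own choices and maximizes over those of a neighbor. For random sublists, an exponential moment shows that a level with $n$ choices, each leading to $N$ sublists, adds only $(\log n)/N$ to the potential. So $n$ can grow exponentially from level to level at constant total cost.

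For the lower bounds we turn an algorithm into a pursuit game on trees. Suppose that the number of colors a node can still reach, divided by $\beta$, falls from a large value to far below its logarithm in one round. Then a neighbor in the same situation has so many options that one of them overlaps the node's remaining colors much more than on average. Such a drop is unavoidable in $o(\log^*\beta)$ rounds. The main work is to keep the neighbors well placed until the drop, although the node sees them and adapts, and although lists can only overlap in an order-preserving way.

\subsection{Further Related Work}
Fuchs and Kuhn \cite{FK23} extended Theorem~\ref{thm:MT} to color-dependent defects. Lower bounds for one-round color reduction appear in \cite{SV93,KW06,HKMS16,Mau21}, and Kashyap et al.\ \cite{K26} recently proved one for two rounds.

We reuse several known ideas. Random set systems come from \cite{Lin92}, and replacing colors by their ranks in the list comes from \cite{FHK16}. Corollary~\ref{cor:eps} uses the two sweeps of \cite{BE09,FK26a}. The lower bounds encode algorithms by nested sets as in \cite{Lin92,Bra19}, apply Ramsey's theorem as in \cite{NS95}, and select an input color by a variant of the own-subset argument for cover-free families \cite{EFF85}.

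\subsection{Roadmap}
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and its consequences. Section~\ref{sec:game} introduces the game and treats two rounds. Section~\ref{sec:many} treats $t$ rounds, and Section~\ref{sec:disc} lists open problems.

\section{Linial for Lists with $O(\beta^2)$ Colors}\label{sec:upper}

\subsection{Candidate Trees}
Fix integers $k,w,x\ge1$ and $t,m\ge2$. Put $l=kw$, $\Gamma=\lceil2\log m+l\log(l+1)\rceil$, and
\[
n_0=x,\qquad n_j=\min\{2^{n_{j-1}},\Gamma\},\qquad N_0=1,\qquad N_j=n_1\cdots n_j .
\]
We call $x$ \emph{sufficient} if $n_{t-1}=\Gamma$. A \emph{candidate tree} has height $t-1$, its vertices of height $j\ge1$ have $n_j$ children, and every leaf $a$ carries a $k$-set $C_a\subseteq[l]$.

Let $\pi$ be a partial injection from $[l]$ to $[l]$. For vertices $a,b$ of height $j$ in two candidate trees, define
\[
V_\pi(a,b)=|C_a\cap\pi(C_b)|\ \text{ if }j=0,\qquad
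V_\pi(a,b)=\frac1{n_j}\sum_{a'}\max_{b'}V_\pi(a',b')\ \text{ if }j\ge1,
\]
where $a'$ and $b'$ range over the children of $a$ and $b$.

\begin{lemma}[Good Trees]\label{lem:trees}
If $x$ is sufficient, then there are $m$ candidate trees such that $V_\pi(a,b)<1.45\,k/w+x+2$ for every $\pi$ and the roots $a,b$ of any two different trees.
\end{lemma}
\begin{proof}
Split $[l]$ into $k$ parts of size $w$. Every leaf independently takes a uniform element from each part. Fix $\pi$ and two different trees, and condition on the second tree. We claim that for $a,b$ of height $j$,
\[
\E\,2^{N_jV_\pi(a,b)}\le2^{N_jz_j},\qquad\text{where }z_j=\frac kw\log e+\sum_{i=1}^j\frac{\log n_i}{N_{i-1}} .
\]
For $j=0$, let $\pi(C_b)$ have $y_i$ elements in part $i$. The expectation is $\prod_i(1+y_i/w)\le e^{k/w}$. For $j\ge1$,
\[
2^{N_jV_\pi(a,b)}\le\prod_{a'}\sum_{b'}2^{N_{j-1}V_\pi(a',b')} .
\]
The factors depend on disjoint subtrees of the first tree, so they are independent. The expectation is thus at most $(n_j2^{N_{j-1}z_{j-1}})^{n_j}=2^{N_jz_j}$.

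By Markov's inequality, the value at the roots exceeds $z_{t-1}+\Gamma/N_{t-1}$ with probability at most $2^{-\Gamma}$. There are fewer than $m^2(l+1)^l\le2^\Gamma$ choices of $\pi$ and the two trees, so in some outcome this never happens. Since $\log n_i\le n_{i-1}$, $\Gamma=n_{t-1}$ and $N_i\ge2^i$,
\[
z_{t-1}+\frac\Gamma{N_{t-1}}\le\frac kw\log e+x+\sum_{i=0}^{t-2}\frac1{N_i}<1.45\,\frac kw+x+2.\qedhere
\]
\end{proof}

\subsection{Algorithm}
Each node cuts its list to size $l$ and identifies it with $[l]$ by sorting. For an edge $v\to u$, let $\pi_{vu}$ map the rank in $L_u$ of each common color to its rank in $L_v$. All nodes compute the same trees from Lemma~\ref{lem:trees}. Node $v$ keeps a pointer $a_v$, initially the root of the tree indexed by its input color.

In the first round nodes send their lists and input colors. In later rounds they send the index of the child they last moved to. At the end of each of the rounds $1,\dots,t-1$, node $v$ moves to a child $a'$ of $a_v$ that minimizes
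\[
\sum_{u\in N_{out}(v)}\ \max_{b'\text{ child of }a_u}V_{\pi_{vu}}(a',b').
\]

\begin{lemma}[Sublist Selection]\label{lem:sub}
If $x$ is sufficient, then after $t-1$ rounds every node $v$ has a sublist $C_v\subseteq L_v$ of size $k$ with $\sum_{u\in N_{out}(v)}|C_v\cap C_u|\le|N_{out}(v)|\cdot(1.45\,k/w+x+2)$.
\end{lemma}
\begin{proof}
The average over $a'$ of the expression that $v$ minimizes is $\sum_uV_{\pi_{vu}}(a_v,a_u)$. So this sum never increases, however the outneighbors move. Lemma~\ref{lem:trees} bounds it at the roots, and at the leaves it equals $\sum_u|C_v\cap C_u|$.
\end{proof}

\subsection{Proof of the Upper Bounds}
Theorem~\ref{thm:upper} is the case $d=0$ of the following statement.

\begin{theorem}[Defective List Coloring]\label{thm:defective}
Let $d\ge0$ be an integer and $p=\lceil\beta/(d+1)\rceil$. Within the bounds of Theorem~\ref{thm:upper}, with $p$ in place of $\beta$, one can compute a list coloring in which every node has at most $d$ outneighbors of its own color.
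\end{theorem}
\begin{proof}
Let $\tau=2(x+2)$, $k=p\tau$ and $w=3p$, so that $l=6p^2(x+2)$. If $x$ is sufficient, Lemma~\ref{lem:sub} gives $\sum_u|C_v\cap C_u|<\beta\tau\le(d+1)k$. In round $t$, node $v$ learns the sets $C_u$ and outputs a color of $C_v$ that lies in at most $d$ of them. An index takes $\lceil\log\Gamma\rceil$ bits.

The value $x=1$ gives $l=18p^2$. It is sufficient for $t=\log^*\Gamma+1=\log^*(m+p)+O(1)$.

For a given $t$, let $y=\max\{\log^{(t-1)}p,\log^{(t)}m\}$ and $x=\lceil16y\rceil$. Let $\mathcal E$ be the $(t-1)$-fold iterate of $z\mapsto2^z$, and put $Y=\mathcal E(y)\ge\max\{2,y,p,\log m\}$. Induction on $t$ gives $\mathcal E(x)\ge Y^{16}$. Moreover, $l\le105Y^3\le Y^{10}$, and hence $\Gamma\le Y^{16}$. So $x$ is sufficient.
\end{proof}

\begin{corollary}\label{cor:eps}
If $0<\varepsilon\le1$ and $\beta\ge12/\varepsilon$, then lists of size $(1+\varepsilon)\beta^2$ suffice for $\log^*m+O(\varepsilon^{-4}\log^*\beta)$ rounds.
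\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:defective} to reduce $m$ to $18\beta^2$, and then to partition the nodes into $O(\varepsilon^{-4})$ classes that induce outdegree at most $\varepsilon^2\beta/100$. Put $k=\lceil(1+\varepsilon/3)\beta\rceil$ and $w=\lfloor\varepsilon\beta/3\rfloor$, so that $k/w\le6/\varepsilon$.

Process the classes in order. A node deletes from its list the sublists of its outneighbors in earlier classes, which leaves at least $\varepsilon\beta^2/2\ge kw$ colors. The class then runs Lemma~\ref{lem:sub} with $x=1$. Outneighbors in the same class cover at most $(\varepsilon^2\beta/100)(12/\varepsilon)<k-\beta$ colors of $C_v$. Now process the classes in reverse order. Node $v$ picks one of the more than $\beta$ uncovered colors of $C_v$ that no outneighbor in a later class has taken.
\end{proof}

\section{Basic Setup for the Lower Bounds}\label{sec:game}

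\subsection{A Pursuit Game}
A \emph{game tree} is a finite rooted tree whose leaves are all at level $t$ and carry colors from $[l]$. The root is at level $0$, and we call the vertices \emph{positions}.

Let $T_1,\dots,T_m$ be game trees. An \emph{evader} starts at the root of some $T_\psi$. Each \emph{chaser} picks an increasing partial map $\pi$ from $[l]$ to $[l]$ and starts at the root of some $T_{\psi'}$ with $\psi'\ne\psi$. In each of $t$ steps the evader moves to a child, and then all chasers do. Everybody sees everything. The evader is \emph{caught} if its final color is the $\pi$-image of the final color of some chaser.

\begin{lemma}[From Algorithms to Games]\label{lem:game}
Suppose that a $t$-round algorithm handles lists of size $l$, and that $|\CC|$ is large enough in terms of $l,t,m$. Then there are game trees $T_1,\dots,T_m$ in which, for every $\psi$, the evader escapes any $\beta$ chasers.
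\end{lemma}
\begin{proof}
An \emph{out-view} of depth $j$ is a complete ordered $\beta$-ary tree of depth $j$, labeled with lists and a proper input coloring. We first make the algorithm depend on out-views only.

A \emph{hook} for $\psi$ is an out-view of depth $t$ from which the subtree of one child of the root, with input color $\psi$, has been erased. Every out-view extends to a locally finite oriented tree in which each node has $\beta$ outneighbors, and exactly one inneighbor realizing each hook for its input color. To construct it, complete the out-tree of each new node arbitrarily, attach the missing inneighbors, and repeat.

In such trees, the radius-$j$ ball of a node, for $j\le t$, is determined by its out-view of depth $j$. This follows by induction on $j$. In a tree, the ball is determined by the node's label and the multisets of radius-$(j-1)$ balls of its in- and outneighbors, and the out-views of the inneighbors arise by plugging the node's own out-view into all hooks. The algorithm, run on large finite parts of these trees, therefore assigns a color to each out-view of depth $t$. In every out-view of depth $t+1$, the root gets a different color than each of its children.

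For an out-view $y$ of depth $t$, let $S(y)\in[l]$ be the rank of its color in its list. For smaller depth, let $S(y)$ be the set of all $S(y')$, where $y'$ extends $y$ by one level. For depth $0$, the nested set $S(\psi,L)$ unfolds to a game tree. The number of possible trees does not depend on $\CC$. By Ramsey's theorem, there is a set $\CC'$ of $(l+1)^2$ colors on which $T_\psi=S(\psi,L)$ does not depend on $L$, for every $\psi$.

Let the evader's list consist of the elements of $\CC'$ with ranks $l+1,2(l+1),\dots,l(l+1)$. Every increasing partial map is then realized by the overlap with some list in $\CC'$, which we give to the corresponding chaser. Represent the chasers' positions by successively extended out-views. In each step, the evader moves to the out-view whose subtrees are the current out-views of the chasers. This extends its previous out-view, and after $t$ steps its color differs from theirs.
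\end{proof}

\paragraph{Terminology.}
For a set $Z$ of leaves and a position $x$, let $Z(x)$ be the set of colors of the leaves of $Z$ below $x$. For $x$ at level $i$ these are the \emph{level-$i$ sets} of $Z$, and the \emph{$i$-width} of $Z$ is their maximum size. An \emph{$H$-tile} of $Z$ at level $d$ is a level-$d$ position $y$ together with an $H$-subset of $Z(y)$. A chaser at $y$ \emph{holds} the tile: it can head for any of its colors after seeing move $d+1$ of the evader. Sets of colors are \emph{consecutive} if each lies entirely before the next.

We say that $n$ chasers \emph{reduce} $Z$ to the \emph{pieces} $Z_1,Z_2,\ldots\subseteq Z$ if they have a strategy that catches the evader whenever it ends in $Z\setminus\bigcup_iZ_i$. Different teams play independently, so reductions compose and their costs add up. We will contradict Lemma~\ref{lem:game} by reducing the set of all leaves of $T_\psi$ to nothing with $\beta$ chasers.

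\paragraph{Choice of $\psi$.}
Each proof below uses fewer than $\beta\le m$ statistics of a game tree, fixed in advance. Examples are the maximum number of disjoint $H$-tiles, and the indicator that a configuration of tiles with given parameters exists. Choose $\psi$ so that $T_\psi$ is not the unique maximizer of any of them. Whenever we find a configuration in $T_\psi$, the chasers may then use one with the same parameters in another tree.

\subsection{Warmup: Two Rounds}
\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Let $\Lambda=\ln\beta$, $w=\lceil\beta^{0.6}\rceil$ and $D=\lceil\beta^{0.4}\rceil$. Let $l$ be the largest multiple of $w$ below $c_0\beta^2\Lambda$, for a small constant $c_0$. Cut $[l]$ into \emph{cells}, which are intervals of length $w$. Tiles and widths refer to level 1. Let $s_0$ be the least power of two with $s_0\ge2l/\beta$. If there is an $s_0$-tile, then $\beta$ chasers can hold tiles whose images cover $[l]$. So assume that the width is at most $s_0$.

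\emph{Dense cells.} Call a cell dense if some level-1 set has at least $D$ colors in it. The tree has a sequence of consecutive $D$-tiles, one per dense cell. Split each cell into $\lceil w/D\rceil$ parts of size at most $D$. Chaser $(i,j)$, for $i\le s_0/D$, maps its $a$-th tile onto the $j$-th part of the $a$-th dense cell. It moves to the tile for the $i$-th cell in which the evader's set has at least $D$ colors. These $o(\beta)$ chasers leave fewer than $D$ colors per cell in every level-1 set.

\emph{Halving the width.} Let the width be at most $s$, a power of two with $\beta/4<s\le s_0$. Write $s=\sigma\beta\Lambda$, so that $1/(4\Lambda)\le\sigma\le4c_0$. Put
\[
N=\Big\lceil\frac{4l}{ws}\Big\rceil=\beta^{0.4+o(1)},\quad \tau=\lceil\Lambda\sqrt\sigma\rceil,\quad n=\lceil\beta\sqrt\sigma\rceil,\quad \nu=\frac s{8wN\tau}\ge\frac{\sigma^{3/2}}{128c_0}\ge\sigma^{3/2}.
\]
We reduce the width to $s/2$ with $2n$ chasers. If there are no $N$ disjoint $(s/4)$-tiles, then fewer than $N$ chasers cover the union of a maximal disjoint family, and we are done. Otherwise, each chaser takes $N$ disjoint tiles. For $a\le l/w$, it maps the $a$-th smallest of their colors to an independent uniform element of the $a$-th cell.

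Fix an $(s/2)$-subset $X$ of a level-1 set, and fix a chaser. The events that its colors land in $X$ are independent. Their probabilities are at most $D/w\le\nu$ and sum to $s/(2w)=4N\nu\tau$. Within each tile, greedily group the events into bundles of total probability in $[\nu,2\nu)$, and the bundles into batches of $\tau$. Each batch, and the leftover of each tile, has total probability below $2\nu\tau$. So there are at least $N$ batches. All bundles of a given batch hit $X$ with probability at least
\[
(1-e^{-\nu})^\tau\ge\sigma^{2\tau}\ge\exp\big(-4\Lambda\sqrt\sigma\ln(1/\sigma)\big)\ge\beta^{-0.1},
\]
if $c_0$ is small. Hence the chaser has a tile with $\tau$ images in $X$, except with probability $\exp(-\beta^{0.2})$.

Since $l^s4^n\exp(-n\beta^{0.2})<1$, we can fix the maps so that, for every $X$, more than $n$ chasers have such a tile. After the evader's first move, while at least $s/2$ of its colors are uncovered, we let an unused chaser cover $\tau$ of them. This takes at most $s/\tau\le n$ chasers, so one is always available.

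\emph{Finish.} All halvings together cost $O(\beta\sqrt{c_0})\le\beta/4$ chasers and leave width at most $\beta/4$. Another tree has at least as many leaf colors as $T_\psi$. We let $\lfloor\beta/4\rfloor$ chasers map these onto the leaf colors of $T_\psi$. After the first move, each heads for one of the evader's remaining colors.
\end{proof}

\section{The Lower Bound for $t$ Rounds}\label{sec:many}
This section proves part 2 of Theorem~\ref{thm:lower}. Let $\kappa$ be the least power of two with $\kappa^2\ge\beta^2\log^{(3t)}\beta$, and let $l=\kappa^2$.

Here $O(\cdot)$ and $\poly(\cdot)$ hide constants that depend on $t$. All of them are bounded by a tower of exponentials in $t$ of absolute height. As $t\le c\log^*\beta$ for a small $c$, the number $\ln^{(4t+4)}\beta$ exceeds them all.

\subsection{Scales and Basic Tools}
Let $q=20t$ and $i_0=(3t-2)q$. We use powers of two $\kappa=\theta_{-1}>\theta_0>\dots>\theta_{3qt}$ such that, whenever the indices are in range,
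\begin{equation}\label{eq:scales}
\ln\theta_i\ge(\ln\theta_{i+1})^3\qquad\text{and}\qquad\theta_{i+q+1}\le\ln\theta_i\le\theta_{i+q-1}.
\end{equation}
Thus $\theta_i$ dominates $\poly(\theta_{i+1})$, and $q$ steps amount to one logarithm. In particular, $\ln^2l\le\theta_{q-3}$.

To construct the scales, let $\Phi(z)=z$ on $[0,1]$ and $\Phi(z+1)=e^{\Phi(z)}$. Write $\kappa=\Phi(z_0)$, and obtain $\theta_i$ by rounding $\Phi(z_0-(i+1)/q)$ down to a power of two. Since $\Phi'\ge\Phi$, we have $\ln^{(3)}\Phi(z+1/q)-\ln^{(3)}\Phi(z)\ge\Phi(z-3)/q\ge2$ in the relevant range. This gives \eqref{eq:scales}.

The \emph{$r$-windows} are the $\theta_r$ equal intervals that partition $[l]$. We call $Z$ \emph{$r$-spread at level $g$} if each level-$g$ set has at most $\kappa/\theta_{r+2t}$ colors in each $r$-window.

\begin{lemma}[Few Failures]\label{lem:union}
Consider $n$ independent random choices and at most $A^h$ tests, where $A>2^{n/h}$. If each choice fails each test with probability at most $1/A$, then in some outcome every test is failed by fewer than $2h$ choices.
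\end{lemma}
\begin{proof}
The probability of the contrary is at most $A^h2^nA^{-2h}<1$.
\end{proof}

The next lemma is the usual way of pruning a graph in which large sets expand.

\begin{lemma}[Matching]\label{lem:match}
Let $Z$ have $(d+1)$-width at most $h$. Suppose that a team can play so that, whenever the evader is at a level-$d$ position $x$, every $h$-subset of $Z(x)$ meets the images of the tiles held by at least $2h$ chasers. Then the team reduces $Z$ to a piece of $d$-width less than $h$.
\end{lemma}
\begin{proof}
Let $M(Y)$ be the set of chasers whose image meets $Y$. Take a maximal $X\subseteq Z(x)$ with $|M(X)|\le|X|<h$. Suppose that $Y\subseteq Z(x)\setminus X$ has $|M(Y)|<|Y|\le h$. Then $|M(X\cup Y)|<|X\cup Y|<2h$. This forces $|X\cup Y|<h$ and contradicts maximality. By Hall's theorem, after the evader's next move to $x'$, each color of $Z(x')\setminus X$ can be given its own chaser.
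\end{proof}

\begin{lemma}[Direct Chase]\label{lem:direct}
Let $Z$ have $(d+1)$-width at most $h$, and let $j\le d$. Let each level-$j$ set lie in one of the consecutive sets $I_1,\dots,I_N$, where $H\le|I_a|\le hH/\ln^2l$. Suppose that $Z$ has $N$ consecutive $H$-tiles at level $d$, which for $N>1$ lie below a common level-$(j-1)$ position. Then $4h$ chasers reduce $Z$ to a piece of $d$-width less than $h$.
\end{lemma}
\begin{proof}
Each chaser maps its $a$-th tile onto a random $H$-subset of $I_a$, and heads for this tile if the evader's level-$j$ set lies in $I_a$. It misses a given $h$-subset of $I_a$ with probability at most $e^{-hH/|I_a|}\le1/l$. Apply Lemma~\ref{lem:union} with $A=l$, and then Lemma~\ref{lem:match}.
\end{proof}

\subsection{The Descent Lemma and Proof of the Lower Bound}
Lemma~\ref{lem:direct} pays a polylogarithmic factor for its union bound, which is far more than we can afford. The following key lemma avoids this loss. We show how it implies the theorem, and prove it in Section~\ref{sec:descent}.

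\begin{lemma}[Descent]\label{lem:descent}
Let $0\le g\le d<t$, $3t\le\rho\le i_0$ and $\theta=\theta_\rho$. Let $h\in[\kappa/\theta,\kappa]$ be a power of two. Let $Z$ have $g$-width at most $\theta\kappa$ and $(d+1)$-width at most $h$, and be $0$-spread at level $g$. In each case below, $O(h)$ chasers reduce $Z$ to $O(1)$ pieces, each of which has $d$-width less than $H$ or satisfies the exit condition.
\begin{enumerate}
\item[(A)] All colors of $Z$ lie in $I$, which is $[l]$ or a $\rho$-window, and $H\in[h,\theta\kappa]$ is a power of two with $hH/|I|\ge\theta_{\rho+2}$. There is no exit.
\item[(B)] $H=h=\kappa/\theta_{\rho+1}$, and each level-$j$ set lies in an $r$-window, for some fixed $1\le j\le g$ and $r\le\rho$.

\emph{Exit:} each level-$(j-1)$ set meets fewer than $\theta$ of the $r$-windows.
\item[(C)] $H=h$, $g\ge1$ and $\rho\ge q$. For $\phi=\theta_{\rho+q+2}$, the $g$-width is at most $\phi\kappa$ and $h\ge\kappa/\phi$. For $r=\rho-4t-2$ and $r'=\rho-2t-1$, the set $Z$ is $r$-spread and $r'$-spread at level $g$.

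\emph{Exit:} the $(g-1)$-width is at most $\kappa\exp(\theta_{r-1})$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Spreading]\label{lem:spread}
Let $g<t$, and let $Z$ have $g$-width at most $\kappa\theta_{r+2t}$. Suppose that $r=0$, or that $3t\le r\le i_0-2t$ and $Z$ is $0$-spread at level $g$. Then $\kappa/\theta_{r+2t}$ chasers reduce $Z$ to a piece that is $r$-spread at level $g$.
\end{lemma}
\begin{proof}
In this proof, windows are $r$-windows. Put $h_j=\kappa/\theta_{r+2j+1}$.

\begin{claim*}
Let $j\le g$. If each level-$j$ set of $Z'\subseteq Z$ lies in a window, then $O(h_j)$ chasers reduce $Z'$ to a piece of $g$-width $O(h_j)$.
\end{claim*}

We use induction on $j$. Let $\rho=r+2j$ and $H=h=h_j$. For $d=t-1,\dots,g$ in turn, we reduce each current piece, which has $(d+1)$-width at most $h$, to $O(1)$ pieces that have $d$-width less than $h$ or satisfy the exit condition of (B).

If $r\ge3t$, we use case (A) for $j=0$ and case (B) for $j\ge1$. If $r=0$, we use Lemma~\ref{lem:direct}, which applies because $h^2\theta_\rho/l\ge\theta_{2t}\ge\ln^2l$. For $j=0$ we take $N=1$, and there is nothing to do if no tile exists. For $j\ge1$ we take the $\rho$-windows as the sets $I_a$. If the required tiles do not exist, then each level-$(j-1)$ position has tiles in fewer than $\theta_\rho$ windows. The leaves below it with colors in these windows go to an exit piece, and the remaining leaves have $d$-width less than $h$.

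An exit piece splits into $\theta_\rho$ sets to which the claim for $j-1$ applies. Their total cost and their total remaining $g$-width are $O(\theta_\rho h_{j-1})\le h_j$. This proves the claim.

A level-$g$ set of $Z$ has fewer than $\theta_{r+2t}^2$ windows that violate the spread condition. For each $a$, apply the claim with $j=g$ to the leaves whose color is in the $a$-th such window of their level-$g$ ancestor. The lemma follows, as $\theta_{r+2t}^2\cdot O(h_g)\le\kappa/\theta_{r+2t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
Let $h=\kappa/\theta_{i_0}$. We show that for every $d<t$, a set of $(d+1)$-width at most $h$ can be reduced by $O(h)$ chasers to $O(1)$ pieces of $d$-width at most $h$. Each step below is applied to all pieces that do not yet have this property.
\begin{enumerate}
\item Apply Lemma~\ref{lem:direct} with $I_1=[l]$ and $H=\kappa\theta_{3t}$, if an $H$-tile exists. The $d$-width is now below $\kappa\theta_{3t}$. Make the piece $0$-spread at level $d$ by Lemma~\ref{lem:spread}.
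\item For $\rho=3t,\dots,i_0-2$, apply case (A) with $g=d$, $I=[l]$ and $H=\kappa\theta_{\rho+1}$. The $d$-width is now at most $\kappa\theta_{i_0-1}$.
\item For $g=d,\dots,1$, the $g$-width is at most $\kappa\theta_i$, where $i=i_0-1-3q(d-g)\ge4q-1$. Put $\rho=i-q-2$, so that $\phi=\theta_i$. Apply Lemma~\ref{lem:spread} at level $g$ with the indices $0$, $r$ and $r'$, and then apply case (C). The exit pieces have $(g-1)$-width at most $\kappa\exp(\theta_{r-1})\le\kappa\theta_{r-q-2}\le\kappa\theta_{i-3q}$, as the next iteration requires.
\item The $0$-width is now at most $\kappa\theta_{q-1}$. Apply Lemma~\ref{lem:direct} with $H=h$, taking the set of all colors of the piece as $I_1$.
\end{enumerate}
The set of all leaves has $t$-width 1. Going through $d=t-1,\dots,0$ leaves $O(h)$ colors in total, and each of them is caught by one more chaser. We have used $O(\kappa/\theta_{i_0})$ chasers. This is at most $\beta$, because $\theta_{i_0}\ge\frac12\ln^{(3t-1)}\beta$. We have contradicted Lemma~\ref{lem:game}.
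\end{proof}

\subsection{Proof of the Descent Lemma}\label{sec:descent}
The chasers will descend at random through a regular subtree, called a block. We choose it so that wherever the evader has many possible futures, the chasers have many nearly disjoint options.

All tiles are $H$-tiles at level $d$. Put $N=1$ in case (A). Put $N=\theta$ and $I=[l]$ in cases (B) and (C). In case (C), also put $j=g$ and $D=\kappa/\theta_{r'-1}$, and note that $\theta\ge\exp(\phi^7)$. There are $L=\theta_0$ many $0$-windows, each of length $\ell=l/L$. The power of two $p=NH\ell/|I|$ satisfies
\begin{equation}\label{eq:p}
p\ge\kappa/(\theta L)\qquad\text{and}\qquad p/\ell\le\theta^2/\kappa .
\end{equation}

\paragraph{Blocks and patterns.}
Given numbers $n_{g-1},\dots,n_0$, we define the following objects from the bottom up.
\begin{itemize}
\item A \emph{$g$-block} is a tile.
\item A \emph{fan} is a sequence of $N$ many $j$-blocks below a common level-$(j-1)$ position. In case (B) they must be consecutive. In case (C) they must be disjoint tiles whose numbers of colors in any prefix of $[l]$ differ by at most $2D$. Case (A) has no fans.
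\item An \emph{$i$-unit} is a fan if $i=j-1$ in cases (B) and (C), and an $(i+1)$-block otherwise.
\item An \emph{$i$-block}, for $i<g$, is a sequence of $n_i$ many $i$-units below a common level-$i$ position. They must have the same pattern and be \emph{nearly disjoint}: in every interval of the pattern, each unit shares at most $p/\theta^5$ colors with the union of its predecessors.
\end{itemize}
In cases (A) and (B), cut a tile into consecutive groups of $p$ colors. Its \emph{pattern} is the sequence of intervals spanned by the groups, and the pattern of a fan is the concatenation of those of its members. In case (C), cut the union of a fan in the same way. Its pattern also records how many colors each of its $N$ tiles has in each interval. A block inherits the pattern of its units.

The pattern of a $0$-block has $|I|/\ell$ intervals. Each kind of unit has at most $(l+1)^{(N+2)L}\le\exp(L^2)$ possible patterns.

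\paragraph{Step 1: Decomposing $Z$.}
If $Z$ has no tile, we are done. Otherwise choose $n_{g-1},\dots,n_0$ in this order from $\{1,\theta_\rho,\theta_{\rho-1},\dots,\theta_{2t+1}\}$, each as large as possible such that $Z$ has an $i$-block. If $Z$ has no $i$-unit, set $n_i=\dots=n_0=0$. We call $(n_{g-1},\dots,n_0)$ the \emph{shape} of $Z$, and use induction on shapes in lexicographic order. There are $O(1)$ shapes, so we may split off $O(1)$ subsets of smaller shape.

Suppose first that we are in case (B) or (C) and that $Z$ has no fan. Let $x$ range over the level-$(j-1)$ positions.

In case (B), fewer than $\theta$ of the $r$-windows contain a $j$-block below $x$. The leaves below $x$ with colors in these windows go to an exit piece. The remaining leaves contain no $j$-block, so they have no tile or a smaller shape.

In case (C), classify the tiles $G$ by the numbers $\lfloor|G\cap[y]|/D\rfloor$, where $y$ ranges over the ends of the $r$-windows. There are at most $\exp(\theta_r^2)$ classes. A tile has at most $D$ colors per $r$-window, so $\theta$ disjoint tiles of one class below $x$ would form a fan. A maximal family of disjoint tiles below $x$ therefore covers at most $\theta\exp(\theta_r^2)h\le\kappa\exp(\theta_{r-1})$ colors. The leaves below $x$ with these colors go to an exit piece, and the remaining leaves have no tile.

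From now on $Z$ has a $0$-block. For $0\le i\le g$, define $\rho_i$ by $\theta_{\rho_i}=\max\{\theta,n_i,\dots,n_{g-1}\}$. An $i$-unit has $\poly(\theta_{\rho_i})$ tiles.

Consider a level $i<g$ with $\rho_i>2t+1$. For each level-$i$ position $x$ and pattern $\omega$, fix a nearly disjoint sequence of $i$-units below $x$ with pattern $\omega$ that cannot be extended. Let $\core(x,\omega)$ be its set of colors. By the choice of $n_i$, the sequence has fewer than $\theta_{\rho_i-1}$ units.

Start with $Z_i=Z$, and repeat the following while $Z_i$ has an $i$-unit, say below $x$ and with pattern $\omega$. In some interval $J$ of $\omega$, the unit shares more than $p/\theta^5$ colors with $\core(x,\omega)$. One of its tiles contains at least $p/\poly(\theta_{\rho_i})$ of these colors. Let $y$ be the level-$g$ ancestor of this tile. Delete from $Z_i$ all leaves below $y$ with colors in $\core(x,\omega)\cap J$.

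At the end $Z_i$ has no $i$-unit, so it has no tile or a smaller shape. It remains to reduce $Z^*=Z\setminus\bigcup_iZ_i$ to $d$-width less than $h$.

\paragraph{Step 2: Counting tests.}
A \emph{test} at a level-$g$ position $y$ is an $h$-set $X\subseteq Z^*(y)$ in cases (A) and (B). In case (C) it is a pair $(F,X)$, where $F=Z^*(y)$ and $X$ is an $h$-subset of $F$. All these sets have size at most $s=h\ln\theta$. Put $A_i=\theta_{\rho_i-2}$ if $\rho_i>2t+1$, and $A_i=\exp(\ln^2l)$ otherwise. By \eqref{eq:scales},
\begin{equation}\label{eq:A}
\ln A_i\le\theta_{\rho_i+10t}.
\end{equation}

\begin{claim*}
For $0\le i\le g$, at most $A_i^h$ distinct tests occur below any level-$i$ position $x$.
\end{claim*}

For $\rho_i=2t+1$, the trivial bound $(2l)^{s+1}$ suffices. Otherwise, let $i<g$ and let $y$ be a level-$g$ position below $x$. Each deletion at $y$ removes at least $p/\poly(\theta_{\rho_i})$ of its at most $\theta\kappa$ colors. It uses a set $\core(x,\omega)\cap J$ of size at most $p\,\theta_{\rho_i-1}\poly(\theta_{\rho_i})$. So the union $U\supseteq Z^*(y)$ of these sets has size at most $\kappa\theta_{\rho_i-1}^2$.

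By \eqref{eq:p}, there are at most $L^2$ deletions at $y$. Given $x$, the set $U$ is determined by the pairs $(\omega,J)$, so it has at most $\exp(L^5)\le2^h$ possible values. For $i=g$, simply take $U=Z^*(x)$. The number of tests is thus at most
\[
2^h\big(2e\kappa\theta_{\rho_i-1}^2/s\big)^s\le\exp\big(h(\ln\theta_{\rho_i-1})^3\big)\le A_i^h,
\]
which proves the claim.

\paragraph{Step 3: Placing the intervals.}
We use $n=2(t+3)h$ chasers. They all use one $0$-block of our shape in another tree. Each has a \emph{placement} $\alpha$, a bijection from the intervals of the pattern to the $0$-windows in $I$. For a tile $G$ and a set $Y$ of a test, put
\[
\bar\mu(G,Y)=\sum_J|G\cap J|\cdot|Y\cap\alpha(J)|/\ell .
\]

In cases (A) and (B), $\alpha$ is the increasing bijection. A test $X$ lies in one of the $N$ equal subintervals of $I$, say the $a$-th. Only the $a$-th member of each fan is \emph{relevant} to $X$, and in case (A) everything is. Every relevant tile has
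\begin{equation}\label{eq:meanAB}
\bar\mu(G,X)=ph/\ell=NHh/|I|\ge\theta_{\rho+2}.
\end{equation}

In case (C), split the pattern into $B=\theta_{r'}$ segments of $L/B$ intervals. Map each segment to the $0$-windows of the corresponding $r'$-window $W$ by an independent uniform cyclic rotation. By the definition of a fan, every tile has $h/B\pm4D$ colors in each segment. Hence $\E\bar\mu(G,Y)=(h\pm4DB)|Y|/l$, which is within $1/(2\theta)$ of $h|Y|/l$. The segments contribute independent terms in $[0,|Y\cap W|p/\ell]$. As $Z$ is $r'$-spread, the variance is at most $\theta^5/\theta_{\rho-1}\le\theta^{-10}$.

The value $\bar\mu(G,Y)$ depends on $G$ only through its index in its fan. So by Chebyshev's inequality, with probability at least $1-1/\theta$,
\begin{equation}\label{eq:meanC}
\big|\bar\mu(G,Y)-h|Y|/l\big|\le1/\theta\qquad\text{for all tiles $G$ and }Y\in\{F,X\}.
\end{equation}
This event depends only on how many colors $F$ and $X$ have in each $0$-window. That leaves at most $(l+1)^{2L}\le\theta^h$ possibilities. By Lemma~\ref{lem:union}, we can fix the placements so that for each test fewer than $2h$ chasers violate \eqref{eq:meanC}. We count these chasers as \emph{lost} for the test.

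\paragraph{Step 4: Placing the colors.}
Let $b=\prod_in_i$. An interval $J$ contains at most $bp$ colors of the $0$-block. Cut $\alpha(J)$ into $bp$ cells of length $w=\ell/(bp)\ge\kappa/\poly(\theta_{2t+1})$. Assign the colors to cells in increasing order, and rotate this assignment cyclically by a uniform amount. Then map each color to a uniform element of its cell. All choices are independent.

Because of the two kinds of rotations, the map is a union of four increasing partial maps. So each of our chasers is simulated by four legal chasers that move identically.

Order the tiles lexicographically by their indices in the block. Let each color be \emph{owned} by the first tile that contains it. From now on, the image of a tile means the image of its owned colors. Given the rotations, different tiles have independent images.

Fix a test and a chaser that is not lost for it. Let $\mu(G,Y)$ be the expected number of images of $G$ in $Y$, given the rotations. By near disjointness, a tile owns all but $tp/\theta^5$ of its colors in each interval. So \eqref{eq:p} gives $|\E\mu(G,Y)-\bar\mu(G,Y)|\le t/\theta^2$. The $0$-windows $W$ contribute independent terms in $[0,|Y\cap W|/w]$ to $\mu(G,Y)$. As $Z$ is $0$-spread,
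\begin{equation}\label{eq:squares}
\sum_W(|Y\cap W|/w)^2\le\frac{\theta\kappa^2}{\theta_{2t}w^2}\le\theta_{2t}^{-1/2}.
\end{equation}
By Hoeffding's inequality, except with probability $\exp(-\theta_{2t+1})$, we have $|\mu(G,Y)-\bar\mu(G,Y)|\le1/\theta$ for all tiles $G$ and all sets $Y$ of the test. In the next step we condition on rotations with this property.

\paragraph{Step 5: Bad blocks are rare.}
In cases (A) and (B), a tile is \emph{bad} if its image misses $X$, and a fan is bad if its relevant member is. By \eqref{eq:meanAB}, a relevant tile is bad with probability at most $e^{-\mu(G,X)}\le\exp(-\theta_{\rho+3})$.

In case (C), call a tile \emph{heavy} if it has exactly $\tau=\phi^5$ images in $F$. A fan is \emph{bad} if it has no heavy tile, or if more than an $e^{-\phi}$ fraction of its heavy tiles miss $X$.

We use Le Cam's inequality. It states that a sum of independent vectors in $\{(0,0),(1,0),(0,1)\}$, which are nonzero with probabilities $\xi_1,\xi_2,\dots$, is within total variation distance $\sum_i\xi_i^2$ of a pair of independent Poisson variables with the same means. Apply it to the numbers of images of $G$ in $X$ and in $F\setminus X$. By \eqref{eq:squares}, the distance is at most $1/\theta\le\exp(-\phi^7)$. By \eqref{eq:meanC},
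\[
\phi^{-2}/2\le\mu(G,X)\le\mu(G,F)\le2\phi .
\]
In the Poisson model, $G$ is therefore heavy with probability at least $2\exp(-\phi^6)$. Given that it is heavy, it misses $X$ with probability $(1-\mu(G,X)/\mu(G,F))^\tau\le e^{-\phi^2/4}$.

So the true expected number $Q$ of heavy tiles in a fan is at least $\theta\exp(-\phi^6)$. The expected number of heavy tiles that miss $X$ is at most $e^{-2\phi}Q$. By Chernoff bounds, the fan is bad with probability at most $e^{-Q/8}+\exp(-e^{-\phi}Q/2)\le\exp(-\theta_{\rho+3})$.

In all cases, an $i$-block with $i<g$ is \emph{bad} if more than a $1/A_{i+1}$ fraction of its units are bad. We claim that a relevant $i$-block is bad with probability at most
\[
\varepsilon_i=\exp\big(-\theta_{\rho_i+3(g-i+1)}\big).
\]
Its units are bad independently, each with probability at most $\varepsilon_{i+1}$, by induction or by the bounds above. By \eqref{eq:A},
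\[
A_{i+1}\varepsilon_{i+1}\le\exp\big(-\theta_{\rho_{i+1}+3(g-i)+1}\big).
\]
If $\rho_i\ge\rho_{i+1}-2$, this is at most $\varepsilon_i$, and Markov's inequality proves the claim. Otherwise $n_i=\theta_{\rho_i}$ and $A_{i+1}\le\theta_{\rho_i+1}$. Then the Chernoff bound gives
\[
(eA_{i+1}\varepsilon_{i+1})^{n_i/A_{i+1}}\le\exp(-\theta_{\rho_i+1})\le\varepsilon_i .
\]
Removing the conditioning, the $0$-block is bad with probability at most $\varepsilon_0+\exp(-\theta_{2t+1})\le1/A_0$.

\paragraph{Step 6: The chase.}
A chaser also becomes lost for a test when its current block or unit is bad for that test. By Step 2 and Lemma~\ref{lem:union}, we can fix the maps so that each test loses fewer than $2h$ further chasers at the root.

Suppose that the evader moves to a position $x$ at level $i+1\le g$. Let every chaser pick a uniform unit of its current $i$-block. A chaser that is not lost for a test becomes lost with probability at most $1/A_{i+1}$. At most $A_{i+1}^h$ tests occur below $x$. By Lemma~\ref{lem:union}, some choice of units loses fewer than $2h$ further chasers for each of these tests, and the chasers make this choice.

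If the units are fans, each chaser also picks a member. In case (B), $x$ determines the relevant member. In case (C), $x$ determines $F$, and each chaser picks a uniform heavy tile if it has one. It becomes lost for $X$ if this tile misses $X$. There are at most $(e\phi^2)^h\le e^{\phi h}$ sets $X$. So Lemma~\ref{lem:union}, with $A=e^\phi$, again gives a choice with fewer than $2h$ further losses per test. Each chaser then moves to the position of its new block.

After step $g$, every test at the evader's position has lost at most $2(g+3)h\le n-2h$ chasers. The chasers walk on to their tiles at level $d$, and Lemma~\ref{lem:match} reduces $Z^*$ to $d$-width less than $h$. This proves Lemma~\ref{lem:descent}.\qed

\section{Discussion}\label{sec:disc}
We end with some remarks and open problems.
\begin{enumerate}
\item The algorithm uses the lists only through the maps $\pi_{vu}$, and Lemma~\ref{lem:trees} covers all partial injections. Its list sizes and runtimes therefore also hold for correspondence coloring, where the conflicts on each edge form an arbitrary matching.
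\item Theorem~\ref{thm:lower} needs some assumption on the color space, since constant time is possible for $|\CC|=O(\beta^2)$ \cite{Bar16,FK26b}. We use the large color space only in the Ramsey step. For algorithms that only compare colors, such as ours, $\poly(\beta)$ colors already give the lower bounds.
\item The candidate trees are found by exhaustive search. As in \cite{MT20}, we make no claim about efficient local computation.
\end{enumerate}
\begin{itemize}
\item \textbf{Open Problem:} For fixed $t\ge3$ and $m=\poly(\beta)$, is the optimal list size $\Theta(\beta^2\log^{(t-1)}\beta)$?
\item \textbf{Open Problem:} Do lists of size $O(\beta^2)$ need superconstant time also when $|\CC|$ and $\Delta$ are polynomial in $\beta$, or when nodes have unique identifiers?
\end{itemize}

\end{document}
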